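# Local maxima of the NK model: short proofs of the Limic–Pemantle bounds, and the sharp universal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limic and Pemantle estimated the probability that a genome is a local fitness maximum in the NK model, precisely for normal summands and within a factor 3 in the exponent for general summands. We give short elementary proofs of both theorems, in a stronger, non-asymptotic form. Hölder's inequality gives both upper bounds at once. Kolmogorov's inequality and a translation give the normal lower bound. A separate argument then improves the factor 3 to 1.

## 1. The model and the results

Let $N>K\ge1$, put $m=K+1$, and let $F$ be a continuous distribution function. In the NK model [8], the fitness of a genome $\eta\in\{0,1\}^N$ is
$$\sum_{j=1}^N Y(j;\eta_j,\dots,\eta_{j+K}).$$
Indices are taken modulo $N$, and the $N2^m$ variables $Y(j;\cdot)$ are independent with law $F$. Let $p$ be the probability that the zero genome is fitter than its $N$ neighbours. The expected number of local maxima is $2^Np$.

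### Previous results

Weinberger [13] estimated $p$ heuristically for normal $F$. Evans and Steinsaltz [4] and Durrett and Limic [3] obtained rigorous results for fixed $K$. For unbounded $K$, the two main theorems of Limic and Pemantle are as follows. Throughout, $o(1)$ refers to $K\to\infty$, uniformly in $N$.

**Theorem A** ([10, Theorem 2.1]). *If $F$ is standard normal and $K\ge3$, then, for an absolute constant $c$,*
$$\log p=\frac NK\bigl(-\log K+R_{N,K}\bigr),\qquad -c\sqrt{\log K}\le R_{N,K}\le c\log\log K .$$

**Theorem B** ([10, Theorem 2.2]). *For every continuous $F$ and $N\ge2(K+1)$,*
$$-(3+o(1))\Bigl\lceil\frac NK\Bigr\rceil\log K\le\log p\le-(1+o(1))\Bigl\lfloor\frac NK-o(1)\Bigr\rfloor\log K .$$

They conjectured that 3 can be replaced by 1. For later work on the model, see [2, 7, 9]. I know of no earlier proofs of Theorems A and B other than those in [10].

### What is new

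Sections 2–4 prove the following statement.

**Theorem 1.** *Let $N\ge m\ge2$.*

*(a) For every continuous $F$,*
$$p\le(m+1)^{-N/m}.$$

*(b) For standard normal $F$,*
$$\log p\ge-\frac Nm\Bigl(\log m+17\sqrt{\log m}+74\Bigr).$$

*(c) For every continuous $F$, if $N\ge 2m$,*
$$p\ge(4m^3)^{-\lceil N/m\rceil}.$$

Parts (a) and (b) give
$$-c\sqrt{\log K}\le R_{N,K}\le\frac{\log K}{K+1}.$$
This is Theorem A, with an upper error that tends to zero in place of $c\log\log K$. Parts (a) and (c) give Theorem B, without the floor in the upper bound.

The proofs compare with those of [10] as follows.

- **Upper bounds.** In [10], the normal case uses log-concavity, normal tail asymptotics and a saddle-point estimate. The general case uses a second argument, with order statistics and a tuned parameter. The few lines of Section 2 replace both.
- **Normal lower bound.** We keep the plan of [10], which is to raise the mean and confine the fluctuations. There it requires a Brownian bridge, a coupling with reflected Brownian motion, and the principal eigenfunction of killed Brownian motion. Section 3 replaces these by Kolmogorov's inequality and $\cosh\ge1$.
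- **General lower bound.** Section 4 is a shortened form of the argument in [10]. The idea is theirs.

Section 5, which is not needed for Theorems A and B, improves the constant.

**Theorem 2.** *There are numbers $\varepsilon_m=O(\log\log m/\sqrt{\log m})$ and an absolute constant $m_0$ such that, for all $N\ge m\ge m_0$ and every continuous $F$,*
$$\log p\ge-(1+\varepsilon_m)\Bigl\lceil(1+\varepsilon_m)\frac Nm\Bigr\rceil\log m .$$

Together with Theorem 1(a), this gives $\log p\sim-(N/K)\log K$, uniformly in $F$, whenever $K\to\infty$ and $N/K\to\infty$.

### Tools

Besides Hölder's inequality, we use two textbook facts about independent real random variables.

- *Kolmogorov's inequality.* If the variables are centred and their variances sum to $v$, then the probability that some partial sum exceeds $x>0$ in absolute value is at most $v/x^2$.
- *Harris's inequality* [6]. If the events $E_i$ are increasing in each variable, then $\mathbb P(\bigcap E_i)\ge\prod\mathbb P(E_i)$. This is not needed for Theorem A.

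## 2. The upper bound

Write $Y_j=Y(j;0,\dots,0)$. A *window* is a string of $m$ cyclically consecutive indices. Let
$$S_j=Y_j+\dots+Y_{j+m-1},\qquad U_j=F_m(S_j),$$
where $F_m$ is the distribution function of $S_1$. Since $F_m$ is continuous, each $U_j$ is uniform on $[0,1]$.

Flipping one locus of the zero genome replaces the summands in one window by fresh independent ones. Different loci use different fresh variables. Conditioning on $Y_1,\dots,Y_N$ therefore gives Weinberger's formula
$$p=\mathbb E\prod_{j=1}^NU_j.\tag{1}$$

**Proof of Theorem 1(a).** Let $g_j\ge0$ be bounded functions, with $g_j$ depending only on the variables in window $j$. Let $\mathbb E_i$ denote integration over $Y_i$ alone. At most $m$ of the $g_j$ depend on $Y_i$, so Hölder's inequality gives
$$\mathbb E_i\prod_jg_j^{1/m}\le\prod_j(\mathbb E_ig_j)^{1/m}.$$
Each $\mathbb E_ig_j$ again depends only on window $j$. We may therefore apply this for $i=1,\dots,N$ in turn, and obtain
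$$\mathbb E\prod_jg_j^{1/m}\le\prod_j(\mathbb Eg_j)^{1/m}.\tag{2}$$
Now take $g_j=U_j^m$, whose mean is $1/(m+1)$, and use (1). ∎

Inequality (2) is a case of Finner's generalized Hölder inequality [5].

*Remark.* The proof does not use the cyclic geometry. It applies whenever each independent fitness contribution depends on at most $m$ loci and each locus affects some contribution. Equality holds in the block model, where the loci form $N/m$ non-interacting groups of size $m$. So the block model maximizes the expected number of local maxima. For binary genomes, this confirms a conjecture recorded in [9]; see also [11].

## 3. The lower bound for normal summands

All our lower bounds start from the same observation. Choose $t$ with $\mathbb P(S_1\ge t)=1/m$, and let
$$G=\{S_j\ge t\text{ for all }j\}.$$
On $G$, every $U_j$ is at least $1-1/m$. Since $(1-1/m)^m\ge1/4$, formula (1) gives, for every continuous $F$,
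$$p\ge4^{-N/m}\,\mathbb P(G).\tag{3}$$

**Proof of Theorem 1(b).** Cut $\{1,\dots,N\}$ into $\lceil N/m\rceil\le2N/m$ consecutive blocks, all of length $m$ except possibly a shorter last one. Let $A\subset\mathbb R^N$ be the set of vectors whose partial sums within each block all lie in $[-2\sqrt m,2\sqrt m]$. Write $Y=(Y_1,\dots,Y_N)$. By Kolmogorov's inequality and independence of the blocks,
$$\mathbb P(Y\in A)\ge(3/4)^{2N/m}.$$
A window consists of at most three subintervals of blocks. For a vector in $A$, each subinterval has sum at least $-4\sqrt m$, so each window has sum at least $-12\sqrt m$.

Put $a=\sqrt{2\log m}$. The bound $\mathbb P(S_1\ge a\sqrt m)\le e^{-a^2/2}=1/m$ shows that $t\le a\sqrt m$. Hence, with $\mu=(a+12)/\sqrt m$, the event $Y\in A+(\mu,\dots,\mu)$ implies $G$. Translating the normal density and using $A=-A$, we get
$$
\begin{aligned}
\mathbb P(G)&\ge e^{-N\mu^2/2}\,\mathbb E\bigl[e^{-\mu\sum_iY_i};\,Y\in A\bigr]\\
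&=e^{-N\mu^2/2}\,\mathbb E\bigl[\cosh\bigl(\mu\textstyle\sum_iY_i\bigr);\,Y\in A\bigr]\\
&\ge e^{-N\mu^2/2}(3/4)^{2N/m}.
\end{aligned}
$$
By (3),
$$-\log p\le\frac Nm\Bigl(\frac{(a+12)^2}2+\log\frac{64}9\Bigr)\le\frac Nm\Bigl(\log m+17\sqrt{\log m}+74\Bigr).\qquad∎$$

The $\cosh$ step is the classical shift inequality for symmetric sets, usually credited to Borell [1].

**This completes the proof of Theorem A.**

## 4. The lower bound for general summands

**Proof of Theorem 1(c).** Let $E=\{S_1,\dots,S_m\ge t\}$. Rotate the two strings $(Y_1,\dots,Y_m)$ and $(Y_{m+1},\dots,Y_{2m})$ cyclically by the same amount. This preserves their joint law and the sums $S_1$ and $S_{m+1}$. It also rotates the increments
$$D_i=S_{i+1}-S_i=Y_{m+i}-Y_i,\qquad1\le i\le m.$$
Let $\bar D$ be their average. The numbers $D_i-\bar D$ sum to zero, so some rotation makes all their partial sums nonnegative: start just after a smallest partial sum (the cycle lemma, as in [12]). After this rotation,
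$$S_{i+1}\ge S_1+i\bar D\ge\min(S_1,S_{m+1}),\qquad0\le i\le m.$$
Thus the $m$ rotated copies of $E$ cover the event $\{S_1\ge t,\ S_{m+1}\ge t\}$, which has probability $m^{-2}$. Hence $\mathbb P(E)\ge m^{-3}$.

The event $G$ is the intersection of $\lceil N/m\rceil$ translates of the increasing event $E$ around the circle. Harris's inequality gives $\mathbb P(G)\ge m^{-3\lceil N/m\rceil}$, and (3) finishes the proof. ∎

**This completes the proof of Theorem B.**

## 5. Replacing 3 by 1

We divide the target $t$ among short blocks and repeat these blocks around the circle, with period slightly less than $m$. Each window then contains a full set of blocks and at most three leftover pieces. Step 2 shows how to pay for those pieces: a block that is likely to dip can be replaced by a shorter block with a higher target.

**Proof of Theorem 2.** Put
$$h=\lceil m/\sqrt{\log m}\rceil,\qquad n=\lceil m/h\rceil,\qquad k=n-3.$$
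Then $n\sim\sqrt{\log m}$ and $m>(n-1)h$. Take $m$ large enough that $n\ge8$. Write $W_s=Y_1+\dots+Y_s$, with $W_0=0$. Call a block of consecutive variables *$d$-safe* if each of its initial segments and each of its final segments has sum at least $-d$.

**Step 1: divide the target.** Cut the first window into $n$ blocks of lengths $\ell_i\le h$, all but at most one equal to $h$. Let $B_i$ be the block sums, and put $T_i(x)=\mathbb P(B_i\ge x)$.

The variable $V=\prod_iT_i(B_i)$ is a product of $n$ independent uniform variables, so $\mathbb EV^{-(n-1)/n}=n^n$. The event $\sum_iB_i\ge t$ has probability $1/m$, so it contains an outcome with $V^{-(n-1)/n}\le mn^n$. Let $x_i$ be the value of $B_i$ at this outcome, and put $\pi_i=T_i(x_i)$. Then
$$\sum_ix_i\ge t,\qquad\prod_i\pi_i\ge Q:=(mn^n)^{-n/(n-1)}.\tag{4}$$

Replacing $Y_j,t,x_i$ by $Y_j-b,\ t-bm,\ x_i-b\ell_i$ changes neither $G$ nor the $\pi_i$. Do this with $b$ equal to the third smallest ratio $x_i/\ell_i$, and discard three indices with the smallest ratios. The discarded $x_i$ are now nonpositive. So the remaining $k$ indices still satisfy (4), and all have $x_i\ge0$.

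**Step 2: turn dips into gains.** We claim that for each remaining $i$ there are $d_i\ge0$ and $\ell_i'\in\{1,\dots,\ell_i\}$ such that
$$\mathbb P\bigl(W_{\ell_i}\ge x_i\text{ and }(Y_1,\dots,Y_{\ell_i})\text{ is }d_i\text{-safe}\bigr)\ge\pi_i/3,\tag{5}$$
$$\mathbb P\bigl(W_{\ell_i'}\ge x_i+d_i\bigr)\ge\pi_i/3.\tag{6}$$

Let $M=-\min_{0\le s\le\ell_i}W_s$. Choose a quantile $d_i\ge0$ with
$$\mathbb P(M>d_i\mid W_{\ell_i}\ge x_i)\le\tfrac13\le\mathbb P(M\ge d_i\mid W_{\ell_i}\ge x_i).$$
Reversing the block preserves its conditional law and exchanges initial and final segments. The left inequality and a union bound therefore give (5).

If $d_i=0$, then (6) holds with $\ell_i'=\ell_i$. Otherwise, let $\tau$ be the first $s$ with $W_s\le-d_i$. If $M\ge d_i$ and $W_{\ell_i}\ge x_i\ge0$, then $\tau<\ell_i$ and $W_{\ell_i}-W_\tau\ge x_i+d_i$. By independence of increments,
$$\pi_i/3\le\sum_{s<\ell_i}\mathbb P(\tau=s)\,\mathbb P(W_{\ell_i-s}\ge x_i+d_i).$$
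So (6) holds with $\ell_i'=\ell_i-s$ for some $s$.

**Step 3: define the block types.** Number the indices so that $d_1\ge\dots\ge d_k$, and put $d=d_3$. Define $k$ types of block:

- for $i\le3$, type $i$ has length $\ell_i'$ and target $y_i=x_i+d_i$;
- for $i>3$, type $i$ has length $\ell_i$ and target $y_i=x_i$.

The lengths add up to at least $m-6h$, and
$$y_i\ge0,\qquad y_1+\dots+y_k\ge t+3d.\tag{7}$$
Call a block of type $i$ *good* if it is $d$-safe and its sum is at least $y_i$. Let $\gamma_i$ be the probability of this.

Put $\rho=\mathbb P(\min_{s\le h}W_s\ge-d)$. By reversal and Harris's inequality, any block of length at most $h$ is $d$-safe with probability at least $\rho^2$. For $i\le3$, (6) and Harris's inequality give $\gamma_i\ge\rho^2\pi_i/3$. For $i>3$, (5) gives $\gamma_i\ge\pi_i/3$.

At least $n-7$ indices $i>3$ have $\ell_i=h$. By (4), one of them has $\pi_i\ge Q^{1/(n-7)}$, and then (5) gives $\rho\ge Q^{1/(n-7)}/3$. Hence
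$$\beta:=\rho^2\prod_{i=1}^k\gamma_i\ \ge\ 3^{-k}Q\rho^8\ \ge\ 3^{-n-5}\,Q^{1+8/(n-7)}.\tag{8}$$

**Step 4: tile the circle.** Renumber the types so that $y_1\ge\dots\ge y_k$. Starting at position 1, lay down blocks of types $1,\dots,k,1,\dots,k,\dots$ until the next block would pass position $N$. Any remaining positions form one untyped block of length less than $h$, the *stub*.

Each type occurs at most $r=\lceil N/(m-6h)\rceil$ times. By independence, with probability at least $\beta^r$, all typed blocks are good and the stub is $d$-safe. We show that $G$ then occurs.

Since $m>(n-1)h$, the block boundaries cut any window into at least $n$ pieces. Set aside the first piece, the last piece, and the stub if it lies between them. By safety, these contribute at least $-3d$ in total. At least $k$ whole good blocks remain, each with nonnegative sum.

Consider the first $k$ of these blocks. Suppose that $u$ of them come after the window passes from position $N$ to position 1, with $u=0$ if it does not pass there. These $u$ blocks have types $1,\dots,u$. The other $k-u$ have distinct types, so their targets add up to at least $y_{u+1}+\dots+y_k$. By (7), the window sum is at least $y_1+\dots+y_k-3d\ge t$.

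Thus $\mathbb P(G)\ge\beta^r$, and (3) gives $p\ge(\beta/4)^r$. By (4) and (8),
$$\log(4/\beta)\le\bigl(1+O(1/n)\bigr)\log m+O(n\log n).$$
Since $n\sim\sqrt{\log m}$ and $h/m=O(1/n)$, the theorem follows. ∎

### Relation to the conjecture of Limic and Pemantle

Treating the cases $N/m\le\varepsilon_m^{-1/2}$ and $N/m>\varepsilon_m^{-1/2}$ separately, Theorem 2 gives
$$\log p\ge-(1+o(1))\Bigl\lceil\frac NK+o(1)\Bigr\rceil\log K,$$
uniformly in $F$. Limic and Pemantle proved exactly this bound for the Cauchy law and for their "fat-tail" model, in which sums are replaced by maxima [10, Theorems 2.3 and 2.4]. Both results follow from Theorem 2. Indeed, for fixed $N$ and $K$, the fat-tail model is the limit as $\lambda\to\infty$ of the model with summands $e^{\lambda U}$, where $U$ is uniform on $[0,1]$.

The displayed bound is their Conjecture 1, except for the $o(1)$ inside the ceiling. That term matters only when $N/K$ is bounded and lies at or just below an integer. It cannot be removed from a bound that is uniform in $F$: by [10, Theorem 2.5], the fat-tail probability at $N=3K$ is $K^{-4+o(1)}$.
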